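\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\ld}{\underline{\delta}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp density thresholds in the three primes theorem]{Sharp Density Thresholds Below $5/8$ in the Vinogradov Three Primes Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shao proved that a set $A$ of primes of relative lower density above $5/8$ represents every large odd integer as a sum of three elements. For each prime $p\geq 5$ we lower this threshold to $p/(2p-2)$, provided that $A$ has lower density above $1/(p-1)$ in each reduced class modulo the product of the primes less than $p$. Each of the constants $5/8,7/12,11/20,\ldots$ is optimal. We also find the exact threshold for primes in arithmetic progressions to every modulus, and we show that for sets which are well distributed in residue classes the threshold is $1/3$.
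\end{abstract}

\maketitle

\section{Introduction}

Vinogradov \cite{vin} showed that every large odd integer is a sum of three primes. We study how many primes can be discarded before this fails. Let $\PP$ denote the set of primes. For $A\subset\PP$ and a reduced class $b\pmod q$, put
\[ \ld(A;b,q)=\liminf_{N\to\infty}\frac{\#\{x\in A\cap[1,N]:x\equiv b\ (\mathrm{mod}\ q)\}}{\#\{x\in\PP\cap[1,N]:x\equiv b\ (\mathrm{mod}\ q)\}},\qquad \ld(A)=\ld(A;1,1). \]
Li and Pan \cite{lipan} proved that $A_1+A_2+A_3$ contains all large odd integers when $\ld(A_1)+\ld(A_2)+\ld(A_3)>2$. Shao \cite[Theorem 1.1]{shao} proved that $A+A+A$ does so when $\ld(A)>5/8$, and he gave a counterexample of density $5/8$, which avoids three reduced classes modulo $15$. Our first theorem shows that $5/8$ is the first in an infinite sequence of sharp thresholds decreasing to $1/2$.

\begin{thm}\label{thm:main}
Let $q$ be a positive multiple of $3$, and let $p$ be the least prime with $p\geq5$ and $p\nmid q$. Suppose that $A\subset\PP$ satisfies
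\[ \ld(A)\geq\frac{p}{2(p-1)},\qquad \ld(A;b,q)>\frac1{p-1}\quad\text{for all }b\in\Z_q^*. \]
Then every sufficiently large odd integer lies in $A+A+A$.
\end{thm}

For $q=3$ the second condition follows from $\ld(A)>5/8$, so Shao's theorem is a special case.

There is no $q$ for which the constant $p/(2p-2)$ can be lowered. Given $0<\epsilon<1/2$, choose a squarefree $m$ coprime to $2pq$ with $\prod_{\ell\mid m}(1-\frac1{\ell-1})<\epsilon$. (The letter $\ell$ always denotes a prime.) Let $A$ consist of the primes $x\nmid 3pm$ such that either
\begin{itemize}
\item $x\equiv1\pmod 3$ and $(x-1,m)>1$, or
\item $x\equiv2\pmod 3$ and $x-1$ is divisible by $p$ or by $m$.
\end{itemize}
The density of $A$ in a reduced class modulo $q$ exceeds $1-\epsilon$ or $1/(p-1)$, according as the class is $1$ or $2$ modulo $3$. Suppose that $x_1+x_2+x_3\equiv2\pmod{3pm}$ with $x_i\in A$. We may assume that $x_1\equiv1$ and $x_2\equiv x_3\equiv2\pmod3$. If $x_2\equiv x_3\equiv1\pmod p$, then $p\mid x_1$. Otherwise $x_2\equiv1\pmod m$, say, and then $(x_1-1,m)$ divides $x_3$. Both are impossible. This example is modelled on the intersecting families of Hilton and Milner \cite{hm}.

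For $q=15$ the proof needs fewer classes, and gives the following dichotomy. The same example shows that $7/12$ is optimal in it.

\begin{cor}\label{cor:712}
Let $A\subset\PP$ have $\ld(A)\geq7/12$. Then either $A+A+A$ contains all sufficiently large odd integers, or there are three reduced classes modulo $15$, congruent to one another modulo $3$, in each of which $A$ has lower density at most $1/6$.
\end{cor}

One might hope that $\ld(A)>1/2$ suffices whenever $A$ has positive lower density in every reduced class to every modulus. This is false. Without a quantitative local condition, nothing can be gained over $5/8$.

\begin{prop}\label{prop:example}
For every $\epsilon>0$ there is a set $A\subset\PP$ with $\ld(A)>5/8-\epsilon$ and with $\ld(A;b,q)>0$ for all $q$ and all $b\in\Z_q^*$, such that $A+A+A$ omits infinitely many odd positive integers.
\end{prop}

Shen \cite{shen} extended Shao's theorem to three sets with $\ld(A_1),\ld(A_2)\geq5/8$ and $\ld(A_3)>5/8$. Alsetri \cite{alsetri} found the threshold $1/2$ for a single set of primes inside the class $1\pmod3$. Our second theorem contains both results and treats all moduli.

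\begin{thm}\label{thm:ap}
Let $q\geq1$, and let $p$ be the least prime with $p\geq5$ and $p\nmid q$. For $i=1,2,3$, let $A_i\subset\PP$, $b_i\in\Z_q^*$ and $\delta_i=\ld(A_i;b_i,q)$. Assume one of the following.
\begin{enumerate}
\item $3\nmid q$, $\ \delta_1+\delta_2\geq p/(p-1)$ and $\delta_3>p/(2p-2)$.
\item $3\mid q$, $\ \delta_1+\delta_2+\delta_3>3/2$ and $\min_i\delta_i>1/4$.
\end{enumerate}
Then every sufficiently large odd $N\equiv b_1+b_2+b_3\pmod q$ lies in $A_1+A_2+A_3$.
\end{thm}

It follows that the threshold for $\min_i\delta_i$ is exactly $p/(2p-2)$ if $3\nmid q$, and exactly $1/2$ if $3\mid q$. For sharpness in the first case, take the primes $x>p$ that are congruent to $1$ modulo $3$ or modulo $p$. No three of them add up to $2$ modulo $3p$. In the second case we may suppose that $q$ is even, and take for $A_i$ the primes in one class modulo $2q$.

Shao also considered sets with $\ld(A;b,Q)\geq\epsilon$ for all $b\in\Z_Q^*$, where $Q$ depends on $\epsilon$. He showed \cite[Theorem 1.3]{shao} that they represent all large odd integers if $2\ld(A;1,3)+\ld(A;2,3)$ and $\ld(A;1,3)+2\ld(A;2,3)$ are at least $3/2+\epsilon$. He asked whether one can go below density $1/2$, possibly under stronger local conditions. Our third theorem answers this question.

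\begin{thm}\label{thm:third}
Let $p\geq5$ be prime and let $\epsilon>0$. There is a power $Q$ of $(p-1)!$ with the following property. For $i=1,2,3$, let $r_i\in\{1,2\}$ and let $A_i\subset\PP$ satisfy
\[ \ld(A_i;b,Q)\geq\frac1{p-1}+\epsilon\quad\text{for all }b\in\Z_Q^*\text{ with }b\equiv r_i\ (\mathrm{mod}\ 3). \]
Let $\alpha$ be the average of $\ld(A_3;b,Q)$ over the $b\in\Z_Q^*$ with $b\equiv r_3\pmod 3$. If
\[ \ld(A_1;r_1,3)+\ld(A_2;r_2,3)+\alpha\geq\frac{p+1}{p-1}+\epsilon, \]
then every sufficiently large odd $N\equiv r_1+r_2+r_3\pmod3$ lies in $A_1+A_2+A_3$.
\end{thm}

The constant $(p+1)/(p-1)$ is optimal for every $p$. Indeed, let $A_i$ be the primes congruent to one of $1,\ldots,k_i$ modulo $p$, where $k_i\geq2$ and $k_1+k_2+k_3=p+1$. Then $A_1+A_2+A_3$ omits the class $2\pmod p$. On taking $p$ large, and noting that $\ld(A;i,3)$ is at least the average $\alpha_i$ below, we obtain the following.

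\begin{cor}\label{cor:third}
For every $\epsilon>0$ there is a multiple $Q$ of $3$ with the following property. Let $A\subset\PP$ satisfy $\ld(A;b,Q)\geq\epsilon$ for all $b\in\Z_Q^*$, and let $\alpha_i$ be the average of these lower densities over $b\equiv i\pmod3$. If
\[ 2\alpha_1+\alpha_2\geq1+\epsilon,\qquad \alpha_1+2\alpha_2\geq1+\epsilon, \]
then $A+A+A$ contains all sufficiently large odd integers. In particular, this holds if $\ld(A;b,Q)\geq1/3+\epsilon$ for all $b\in\Z_Q^*$.
\end{cor}

The last example, with a large prime $p\equiv2\pmod3$ and $k_i=(p+1)/3$, shows that $1/3$ cannot be reduced, whatever $Q$ is.

Transference principles that work below density $1/2$ were found by Shao \cite{shao2} and by Matom\"aki, Maynard and Shao \cite{mms}. The latter reaches $1/3$, but it requires that density on every long progression, and so on every interval of length $\eta N$ for some small $\eta$. Lower densities give no such information, since our sets may have gaps of length comparable to $N$. We deal with this by adapting an argument of Besicovitch \cite{bes}.

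All three theorems rest on one local statement. For a prime $p\geq5$, write $\rho=1/(p-1)$ and
\[ G_p=\{(x,y,z)\in[0,1]^3:\ x+y+z>1+2\rho,\ \ x+y+z+(p-3)\min(x,y,z)>2\}. \]
Points of $G_p$ have positive coordinates, and they stay in $G_p$ if a coordinate is increased within $[0,1]$. Every point of $[0,1]^3$ with $x,y,z>\rho$ and $x+y+z>1+2\rho$ belongs to $G_p$.

\begin{prop}\label{prop:local}
Let $m$ be squarefree with all prime factors greater than $p$. Suppose that the averages of $f_1,f_2,f_3:\Z_m^*\to[0,1]$ form a point of $G_p$. Then every element of $\Z_m$ can be written as $a_1+a_2+a_3$ with $a_i\in\Z_m^*$ and $(f_1(a_1),f_2(a_2),f_3(a_3))\in G_p$.
\end{prop}

The scheme of its proof is Shao's: one inducts on the prime factors, sorts each fibre, and applies the Cauchy--Davenport theorem. The new ingredient is the region $G_p$, which replaces the quadratic regions of \cite{shao,alsetri}. It also removes the need for computer calculations. A related piecewise linear condition, built like ours from a function $\min(t,\lambda t)$, is used by Zhao \cite{zhao} for sums of five prime squares.

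Section \ref{sec:lem} contains the combinatorial lemmas, and Section \ref{sec:loc} the local results. In Section \ref{sec:trans} we pass to the primes, and prove the theorems and Proposition \ref{prop:example}.

\section{Lemmata}\label{sec:lem}

Given three sequences indexed by $0,\ldots,n-1$, we call a triple of indices $(i,j,k)$, or the corresponding triple of entries, \emph{admissible} if $i+j+k\geq n$.

\begin{lem}\label{lem:seq}
Let $n\geq p+1$. Let $\{x_i\},\{y_i\},\{z_i\}$ $(0\leq i<n)$ be nonincreasing sequences in $[0,1]$ whose averages form a point of $G_p$. Then $(x_i,y_j,z_k)\in G_p$ for some admissible $(i,j,k)$.
\end{lem}

\begin{proof}
Put $\lambda=p-2$, so that $3\leq\lambda\leq n-3$, and let $w(t)=\min(t,\lambda t)$. Write $x_i=\rho+(1-\rho)a_i$, and define $b_i,c_i$ from $y_i,z_i$ in the same way. The new entries are at most $1$. In these coordinates the inequalities defining $G_p$ are
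\[ a+b+c>1,\qquad a+b+c+(\lambda-1)\min(a,b,c)>1. \]
Together they are equivalent to $w(a)+w(b)+w(c)>1$, since either formulation allows at most one negative coordinate. The sums $A,B,C$ of the new sequences, taken in any order, therefore satisfy
\begin{equation}\label{eq:hyp}
A+B+\mu C>n\qquad(1\leq\mu\leq\lambda).
\end{equation}
Suppose, for a contradiction, that
\begin{equation}\label{eq:bad}
w(a_i)+w(b_j)+w(c_k)\leq1\quad\text{for all admissible }(i,j,k).
\end{equation}
Let $l_1,l_2,l_3$ be the numbers of nonnegative entries in the three sequences. We may assume that $l_1\geq l_2\geq l_3$. Put $d=l_1+l_2+l_3-n$. Then $1\leq d\leq l_2+l_3$, the lower bound coming from \eqref{eq:hyp}. There are $2n-d$ negative entries in all.

\medskip
\textbf{Case (i)}: $l_3=0$, or $l_3=1$ and $d\geq5$. If $l_3=0$, put $e=n$, $a_i'=a_i$ and $b_i'=b_i$. If $l_3=1$, put $e=d-1$, and let $a_i',b_i'$ $(0\leq i<e)$ be the last $e$ nonnegative entries of the first two sequences. In both cases $e\geq4$,
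\[ A+B\leq n-e+\sum_{i<e}(a_i'+b_i'), \]
and $a_i'+b_j'+w(c_k)\leq1$ whenever $i+j+k\geq e$. The last inequality is \eqref{eq:bad} if $a_i',b_j'\geq0$. Otherwise $l_3=0$ and it is trivial.

For each $1\leq j<e$, add this inequality for $(0,j,e-j)$, for $(j,0,e-j)$, and $e-2$ times for $(j,e-j,0)$. Then average over $j$. Every $a_i'$ and $b_i'$ gets weight $1$, and the right side is $e$. If $\bar c<0$ is the average of $c_1,\ldots,c_{n-1}$, it follows by monotonicity that
\[ A+B+(e-2)w(c_0)+2\lambda\bar c\leq n. \]
Now $C=c_0+(n-1)\bar c$. If $l_3=1$, the left side is at least $A+B+2C$. If $l_3=0$, it is at least $A+B+\lambda C$, because $c_0\geq\bar c$. Both contradict \eqref{eq:hyp}.

\medskip
For the other cases, say that a set of entries \emph{saves} $s$ if its sum is at most the number of its nonnegative members minus $s$. It is enough to find disjoint sets saving $d$ in total, since then $A+B+C\leq n$. We use two kinds of sets.
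\begin{itemize}
\item[(a)] An admissible triple of nonnegative entries saves $2$, and any pair inside it saves $1$.
\item[(b)] Let $S$ consist of two or three nonnegative entries from different sequences. Call a negative entry \emph{attached} to $S$ if it forms an admissible triple with two members of $S$. Then $S$ together with any $\lambda$ attached entries saves $1$.
\end{itemize}
To see (b), note that \eqref{eq:bad} gives $\lambda t+\sum_{s\in S}s\leq|S|-1$ for each attached $t$, and average over the $\lambda$ chosen entries.

\medskip
\textbf{Case (ii)}: $l_3\geq2$ and $d\geq6$. Put $F=\min(l_3,\lfloor d/2\rfloor)$ and $E=d-F$, so that $\max(3,F)\leq E\leq l_2$. Renumber the sequences so that their last $E$, $E$ and $F$ nonnegative entries, respectively, start at index $0$. Admissibility becomes $i+j+k\geq E$. If $F\geq3$, take the triples
\[ (1,E-1,0),\quad(2,E-3,1),\quad(0,E-2,2),\quad(i,E-1-i,i)\quad(3\leq i<F), \]
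and the pairs $(i,E-1-i)$, $F\leq i<E$, from the first two sequences. By (a) they save $E+F=d$. If $F=2$, then $l_3=2$. Take the first two triples, the pairs $(i,E-1-i)$ with $3\leq i<E$, and the pair $(0,E-2)$, to which the $n-2$ negative $c_k$ are attached. By (a) and (b) the saving is $4+(E-3)+1=d$.

\medskip
\textbf{Case (iii)}: $l_3\geq1$ and $d\leq5$, with $l_3\geq2$ if $d=5$. Define the \emph{height} of $a_i$ to be $l_1-1-i$, and similarly in the other sequences. A triple is admissible exactly when its heights add up to at most $d-3$. So if two members of $S$ have heights $u,v$, then at most $u+v-d+2$ negative entries of the remaining sequence fail to be attached to $S$.

For $d\neq2$ use the following sets, listed by their heights.
\[
\begin{array}{c|c|c}
d&\text{sets of kind (a)}&S\\ \hline
1&\text{none}&(0,0,0)\\
3&(0,0,0)&(1,1,1)\\
4&(1,0,0),\ (0,1,-)&(2,2,1)\\
5&(1,0,0),\ (0,1,1)&(2,2,2)
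\end{array}
\]
The sets of kind (a) exist and save $d-1$. If all three members of $S$ exist, at least $2n-8\geq\lambda$ entries are attached to $S$. Since $d\leq l_2+l_3$ and $l_1\geq3$, at most one member can be missing, and this happens only if
\[ d=3,\ l_3=1;\qquad d=4,\ l_3=1;\qquad d=4,\ l_2=l_3=2;\qquad d=5,\ l_3=2. \]
The sequence with the missing member then has $n-1$, $n-1$, $n-2$, $n-2$ negative entries respectively. All but at most $1$, $2$, $1$, $1$ of them are attached to the remaining pair. This leaves at least $n-3\geq\lambda$, so (b) gives the last unit of saving.

Finally let $d=2$. If $l_2\geq2$, there are three or two entries of height $1$, and they have at least $2n-8$ or $n-3$ attached entries, respectively. All $2n-2\geq2\lambda$ negative entries are attached to the three entries of height $0$. So (b) can be used twice. If $l_2=l_3=1$, apply (b) to the pairs of heights $(1,-,0)$ and $(0,0,-)$. They have $n-2$ attached entries in the second sequence and $n-1$ in the third, respectively.
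\end{proof}

For Theorem \ref{thm:ap}(2) we also need a weaker conclusion for sequences of length $4$.

\begin{lem}\label{lem:four}
Let $\{x_i\},\{y_i\},\{z_i\}$ $(0\leq i<4)$ be nonincreasing sequences in $[0,1]$ whose averages form a point of $G_5$. Then some admissible triple of positive entries has sum greater than $3/2$.
\end{lem}

\begin{proof}
Suppose not. Let $l_1\geq l_2\geq l_3\geq1$ count the positive entries, and put $l=l_1+l_2+l_3$. The sums $X,Y,Z$ satisfy $X+Y+Z>6$ and $X+Y+3Z>8$. Hence $l\geq7$ and $X+Y+\frac32Z>\frac{13}2$.

If $l_2=4$ and $l_3\geq3$, the triples $(1,3,0)$, $(2,1,1)$, $(0,2,2)$, $(3,0,l_3-1)$ cover all positive entries, so $X+Y+Z\leq6$. If $l_2=4$ and $l_3\leq2$, the triples $(j,4-j,0)$ with $j=1,2,3$ give $X+Y+\frac32Z\leq X+Y+3z_0\leq\frac{13}2$.

Thus $l_2\leq3$ and $l\leq10$. With heights defined as before, a triple is admissible when its heights add up to at most $l-7$. Take the triples with the following heights:
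\begin{align*}
l=7&:\ (0,0,0); & l=8&:\ (1,0,0),\ (0,1,0);\\
l=9&:\ (1,0,0),\ (0,1,1); & l=10&:\ (0,1,2),\ (1,2,0),\ (2,0,1).
\end{align*}
They leave $4$, $3$, $3$ and $1$ positive entries uncovered, respectively. In each case $X+Y+Z\leq6$, a contradiction.
\end{proof}

The next lemma will select the approximate sizes of the three summands. Its proof is a weighted form of Besicovitch's argument \cite{bes} on the density of a sum of two sequences.

\begin{lem}\label{lem:bes}
Let $u_1,u_2,u_3:\{0,\ldots,K-1\}\to[0,1]$ and $\gamma>0$. Suppose that $u_1(0),u_2(0)>0$ and
\[ \sum_{t<T}u_3(t)\geq\gamma T\quad(1\leq T\leq K),\qquad\sum_{t<K}(u_1(t)+u_2(t))>(1-\gamma)K. \]
Then there are $t_1,t_2,t_3$ with sum $K-1$ or $K-2$ such that the $u_i(t_i)$ are positive and have sum greater than $1$.
\end{lem}

\begin{proof}
Put $x(t)=u_1(t)$ and $y(t)=u_2(K-1-t)$. If the conclusion fails, then
\begin{equation}\label{eq:bes}
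x(s)+y(t)+u_3(r)\leq1\qquad(r=t-s\text{ or }t-s-1)
\end{equation}
whenever the three terms are defined and positive.

For $t=0,\ldots,K-1$ in turn, write the letter X if $x(t)>0$, and then the letter Y if $y(t)>0$. The resulting word starts with X and ends with Y. Cut it in the middle of each YX. The pieces occupy disjoint intervals $[a,b]$ of values of $t$, and $x$ and $y$ vanish outside these intervals.

In one such interval, let $g$ be least with $y(g)>0$. Then $x(a)>0$, $y$ vanishes on $[a,g)$, and $x$ vanishes on $(g,b]$. Put $h=g$ if $x(g)>0$, and $h=g-1$ otherwise. We have
\[ x(t)+y(t)\leq\begin{cases}1-u_3(h-t),&a\leq t\leq h,\\ 1-u_3(t-a),&h<t\leq b.\end{cases} \]
Indeed, each inequality is trivial if at most one of the three function values in it is nonzero. Otherwise it follows from \eqref{eq:bes} for the pair $(t,g)$ or $(a,t)$, respectively. The arguments of $u_3$ run through $0,\ldots,b-a$, so $x+y$ has average at most $1-\gamma$ on $[a,b]$. Summing over the intervals contradicts the hypothesis.
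\end{proof}

We end with two counting lemmas. Convolutions are unnormalized sums.

\begin{lem}\label{lem:cyclic}
For an integer $D\geq2$ and $\epsilon>0$ there is $c_0>0$ such that the following holds. Let $\alpha_1,\alpha_2,\alpha_3\geq\epsilon$ have sum at least $1+1/D+\epsilon$. Suppose that $g_i:\Z_P\to[0,1]$ has average at least $\alpha_i$ on each coset of each subgroup of index less than $D$. Then $g_1*g_2*g_3\geq c_0P^2$ everywhere.
\end{lem}

\begin{proof}
The set $\{g_i\geq\epsilon/10\}$ has density at least $\alpha_i-\epsilon/10$ in each such coset. Suppose that $g_1*g_2*g_3(n)<c_0P^2$. Then $n$ has at most $(10/\epsilon)^3c_0P^2$ representations by these sets. If $c_0$ is small enough, Green's arithmetic removal lemma \cite[Theorem 1.5]{green-reg} lets us delete at most $\epsilon P/(10D)$ elements from each, leaving sets $S_i$ with $n\notin S_1+S_2+S_3$. The set $S_1$ still meets each of the cosets, and $\sum|S_i|>(1+1/D)P$.

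Let $H$ be the stabilizer of $S_1+S_2+S_3$. By Kneser's theorem (see \cite[Chapter 5]{tao-vu}),
\[ P-|H|\geq|S_1+S_2+S_3|\geq|S_1|+|S_2|+|S_3|-2|H|. \]
So $H$ has index less than $D$. Then $S_1+H=\Z_P$, and hence $S_1+S_2+S_3=\Z_P$, a contradiction.
\end{proof}

The following is an asymmetric relative of the dense result behind \cite{mms}, which draws on work of Eberhard, Green and Manners \cite{egm}.

\begin{lem}\label{lem:interval}
For an integer $D\geq2$ and $\epsilon>0$ there is $\eta>0$ such that the following holds for large $L$. Let the $\alpha_i$ be as in Lemma \ref{lem:cyclic}. Suppose that $g_i:\{0,\ldots,L-1\}\to[0,1]$ has average at least $\alpha_i$ on every progression in its domain with difference less than $D$ and at least $\eta L$ terms. Then $g_1*g_2*g_3(n)\geq\eta L^2$ for all integers $n\in[0.9L,2.1L]$.
\end{lem}

\begin{proof}
Put $\kappa=c_0/1000$ and $F=g_1*g_2*g_3$. We may compute $F$ in $\Z_M$, where $M=4L$. By Parseval's identity, $|\hat g_1(r)|\geq\kappa L$ for at most $4/\kappa^2$ values of $r$. By Dirichlet's approximation theorem there are $J=J(\kappa)$ and $1\leq j\leq J$ such that $P=j\lfloor L/(100J)\rfloor$ satisfies $\|rP/M\|\leq\kappa$ for all these $r$. Hence $|\hat g_1(r)(e^{2\pi irP/M}-1)|\leq7\kappa L$ for every $r$. By Cauchy--Schwarz and Parseval,
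\[ |F(x+P)-F(x)|\leq7\kappa L^2\quad\text{for all }x. \]

Put $T=\lfloor L/P\rfloor\geq100$. There are at least $T^2/10$ integer triples $0\leq t_1,t_2,t_3<T$ with sum $\lfloor n/P\rfloor$. For each of them, regard the restriction of $g_i$ to $[t_iP,(t_i+1)P)$ as a function on $\Z_P$. Lemma \ref{lem:cyclic} applies to these functions if $\eta\leq1/(200JD)$. A sum from the three intervals that is congruent to $n$ modulo $P$ equals $n$, $n+P$ or $n+2P$. Therefore
\[ 3F(n)+21\kappa L^2\geq F(n)+F(n+P)+F(n+2P)\geq c_0L^2/20, \]
and so $F(n)\geq\kappa L^2$.
\end{proof}

\section{Local Results}\label{sec:loc}

We use the Cauchy--Davenport theorem in this form: three nonempty subsets of $\Z_\ell$ whose sizes add up to at least $\ell+2$ have sumset $\Z_\ell$.

\begin{proof}[Proof of Proposition \ref{prop:local}]
The case $m=1$ is trivial. Otherwise write $m=m'\ell$, and let $(u,v)\in\Z_{m'}\times\Z_\ell$ be the element to be represented. By induction, $u=a_1+a_2+a_3$ with $a_i\in\Z_{m'}^*$ such that the averages of the functions $f_i(a_i,\cdot)$ on $\Z_\ell^*$ form a point of $G_p$. Sort the values of these functions into nonincreasing sequences of length $\ell-1\geq p+1$. Lemma \ref{lem:seq} gives an admissible triple $(x_i,y_j,z_k)\in G_p$. The sets on which the three functions are at least $x_i$, $y_j$ and $z_k$ have total size at least $i+j+k+3\geq\ell+2$. So they contain elements with sum $v$, and the values at these elements form a point of $G_p$.
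\end{proof}

\begin{cor}\label{cor:sets}
Let $m$ be squarefree with all prime factors at least $p$. Let $X,Y,Z\subset\Z_m^*$ have densities $x,y,z$. If $(x,y,z)\in G_p$, then $X+Y+Z=\Z_m$. In particular, this holds if $e=x+y-1$ satisfies
\begin{equation}\label{eq:ez}
(p-2)e+z>1,\qquad e+(p-2)z>1.
\end{equation}
\end{cor}

\begin{proof}
If $p\nmid m$, apply Proposition \ref{prop:local} to the characteristic functions. If $p\mid m$, apply it modulo $m/p$ to the densities of the fibres in $\Z_p^*$. The selected fibres are nonempty and have total size greater than $p+1$, so their sumset is $\Z_p$.

Now assume \eqref{eq:ez}. Adding the two inequalities gives $x+y+z>1+2\rho$. Since $x,y\geq e$, we also have
\[ x+y+z+(p-3)\min(x,y,z)\geq1+e+z+(p-3)\min(e,z)>2.\qedhere \]
\end{proof}

\begin{cor}\label{cor:five}
Let $m$ be squarefree and coprime to $6$. Suppose that the averages of $f_1,f_2,f_3:\Z_m^*\to[0,1]$ form a point of $G_5$. Then every element of $\Z_m$ can be written as $a_1+a_2+a_3$ with $a_i\in\Z_m^*$, $f_i(a_i)>0$ and $\sum f_i(a_i)>3/2$.
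\end{cor}

\begin{proof}
Apply Proposition \ref{prop:local} modulo $m/(m,5)$. If $5\mid m$, carry out one more induction step, with Lemma \ref{lem:four} in place of Lemma \ref{lem:seq}.
\end{proof}

\section{Proof of Theorems \ref{thm:main}, \ref{thm:ap} and \ref{thm:third}}\label{sec:trans}

For $A\subset\PP$ and $b\in\Z_q^*$, put
\[ d_X(A;b,q)=\frac{\phi(q)}X\sum_{\substack{x\in A,\ x\leq X\\ x\equiv b\ (\mathrm{mod}\ q)}}\log x. \]
By the prime number theorem in progressions, $\ld(A;b,q)-o(1)\leq d_X(A;b,q)\leq1+o(1)$ as $X\to\infty$. In what follows, $N$ is large in terms of the sets and all other parameters. We write $t_+=\max(t,0)$.

\subsection{The transference principle}

We put the transference principle of Green \cite{green} and Green--Tao \cite{gt} in the following form.

\begin{prop}\label{prop:trans}
Let $\kappa>0$, let $v$ be large in terms of $\kappa$, and put $W=\prod_{\ell\leq v}\ell$. Suppose that $A_1,A_2,A_3\subset\PP$, that $N$ is large, and that $N\notin A_1+A_2+A_3$. Then there are functions $g_i:\{1,\ldots,N\}\to[0,1]$, supported on integers coprime to $W$, with two properties.
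\begin{enumerate}
\item For every progression $I\subset[1,N]$ contained in a reduced class modulo $W$,
\[ \Big|\sum_{x\in I}g_i(x)-\frac{\phi(W)}W\sum_{x\in I\cap A_i}\log x\Big|\leq\frac{\kappa N}W. \]
\item For all $b_1,b_2,b_3\in\Z_W^*$,
\[ \sum_{\substack{x_1+x_2+x_3=N\\ x_i\equiv b_i\ (\mathrm{mod}\ W)}}g_1(x_1)g_2(x_2)g_3(x_3)\leq\kappa\Big(\frac NW\Big)^2. \]
\end{enumerate}
\end{prop}

\begin{proof}
Choose a prime $P\in(4N/W,8N/W]$. For $1\leq b<W$ coprime to $W$, define $a=a_{i,b}$ on $\Z_P=\{0,\ldots,P-1\}$ by
\[ a(y)=\frac{\phi(W)}{WP}\log(Wy+b)\,1_{A_i\cap[1,N]}(Wy+b). \]
By \cite[Lemmas 4.5 and 4.6]{shao}, which come from \cite{green}, we have $\sum_r|\hat a(r)|^{5/2}\ll1$, and $a$ has a majorant $\mu$ with $|\hat\mu(r)-1_{r=0}|\leq2\log\log v/v$ for all $r$. Let $\epsilon>0$. If $v$ is large in terms of $\epsilon$, then \cite[Lemma 4.2]{shao} provides $a'=a'_{i,b}$ with
\[ 0\leq a'\leq\frac{1+\epsilon}P,\qquad\|\hat a-\widehat{a'}\|_\infty\ll\epsilon,\qquad\sum_r|\widehat{a'}(r)|^{5/2}\ll1. \]
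All implied constants are absolute. Define $g_i(Wy+b)=Pa'(y)/(1+\epsilon)$ for $Wy+b\leq N$.

A progression $I$ as in (1) corresponds to a dilate $I'$ of an interval in $\Z_P$. Smoothing the ends of this interval over a length about $\epsilon^{1/2}P$ gives functions $0\leq\chi^-\leq1_{I'}\leq\chi^+\leq1$ which differ at $O(\epsilon^{1/2}P)$ points and satisfy $\sum_r|\widehat{\chi^\pm}(r)|\ll\epsilon^{-1/2}P$. Thus $\sum(a-a')\chi^\pm\ll\epsilon^{1/2}$. As $a\geq0$ and $a'\ll1/P$, we get $\sum_{I'}(a-a')\ll\epsilon^{1/2}$.

In (2) we may assume that $n=(N-b_1-b_2-b_3)/W$ is an integer. Since $P>4N/W$ and $N\notin A_1+A_2+A_3$, we have $a_{1,b_1}*a_{2,b_2}*a_{3,b_3}(n)=0$. By Fourier inversion and H\"older's inequality, replacing each $a$ by $a'$ changes this convolution by $O(\epsilon^{1/2}/P)$. Both properties follow on taking $\epsilon$ small.
\end{proof}

\subsection{Deduction of Theorems \ref{thm:main} and \ref{thm:ap}}

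We take the third summand small, so that the other two can range over almost all of $[1,N]$. This avoids the loss of a factor $2/3$ in the density which occurs in \cite{lipan,shao}.

\begin{prop}\label{prop:pair}
Let $6\mid q$, let $p$ be the least prime not dividing $q$, and let $\gamma>\rho=1/(p-1)$. There is $\sigma>0$ with the following property. Let $b_i\in\Z_q^*$ and $A_i\subset\PP$, with $\ld(A_3;b_3,q)\geq\gamma$. If $N\equiv b_1+b_2+b_3\pmod q$ is large and
\[ d_N(A_1;b_1,q)+d_N(A_2;b_2,q)\geq1+\rho-\sigma, \]
then $N\in A_1+A_2+A_3$.
\end{prop}

\begin{proof}
The inequalities \eqref{eq:ez} hold at $(e,z)=(\rho,\gamma)$. Choose $\sigma>0$ so that they hold at $(\rho-4\sigma,\gamma-2\sigma)$. Suppose that $N\notin A_1+A_2+A_3$, and apply Proposition \ref{prop:trans} with $\kappa$ small in terms of $q$ and $\sigma$, and with $v\geq q$. Let $m$ be the product of the primes up to $v$ not dividing $q$, and put $L=N/(qm)$. Note that $W\mid qm$ and $L\geq N/(qW)$.

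For $a\in\Z_m^*$, let $f_i(a)$ be the average of $g_i$ over the class $(b_i,a)\in\Z_q\times\Z_m$, taken within $[1,N]$ for $i=1,2$ and within $[1,\sigma N]$ for $i=3$. By property (1), the averages of $f_1$ and $f_2$ add up to at least $1+\rho-2\sigma$, and the average of $f_3$ is at least $\gamma-\sigma$. So $Z=\{f_3>\sigma\}$ has density at least $\gamma-2\sigma$. By averaging over $\tau\in[0,1]$, we find $\tau$ for which the densities of
\[ X=\{f_1>\tau+2\sigma\},\qquad Y=\{f_2>1-\tau\} \]
add up to at least $1+\rho-4\sigma$. Corollary \ref{cor:sets} now gives $a_1+a_2+a_3\equiv N\pmod m$ with $f_1(a_1)+f_2(a_2)>1+2\sigma$ and $f_3(a_3)>\sigma$.

Restrict each $x_i$ to the class $(b_i,a_i)$, and fix $x_3\leq\sigma N$. The equation $x_1+x_2=N-x_3$ has $L'$ positive solutions, where $(1-\sigma)L-O(1)\leq L'\leq L+O(1)$. Since $st\geq s+t-1$ on $[0,1]^2$, the sum of $g_1(x_1)g_2(x_2)$ over them is at least
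\[ (f_1(a_1)+f_2(a_2))L-2(L-L')-L'-O(1)\geq\sigma L-O(1). \]
Multiplying by $g_3(x_3)$ and summing gives at least $(\sigma^3-o(1))L^2$. This contradicts property (2).
\end{proof}

In the next three proofs we may assume that $q$ is even, by lifting odd moduli $q$ to $2q$. For odd $N$, define a permutation $\psi$ of $\Z_q^*$ by its action modulo each prime power $\ell^k\,\|\,q$: let $\psi(b)=-b$ if $\ell\nmid N$, and $\psi(b)=b$ if $\ell\mid N$. Then $N-b-\psi(b)\in\Z_q^*$ for every $b$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The average of $d_N(A;b,q)+d_N(A;\psi(b),q)$ over $b\in\Z_q^*$ is at least $2\ld(A)-o(1)\geq1+\rho-o(1)$. Choose $b$ for which this quantity is at least its average. Apply Proposition \ref{prop:pair} to the classes $b$, $\psi(b)$, $N-b-\psi(b)$, with $\gamma=\min_{b'}\ld(A;b',q)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:712}]
Take $q=30$, so that $p=7$, and let $B$ be the set of $b\in\Z_{30}^*\cong\Z_3^*\times\Z_5^*$ with $\ld(A;b,30)>1/6$. Suppose that $B$ has at least two elements above each reduced class modulo $3$. The previous proof works with any permutation $\psi$ such that $N-b-\psi(b)\in B$ for all $b$. Define $\psi$ modulo $3$ as before. Above each class modulo $3$, we then need a permutation $\psi'$ of $\Z_5^*$ with $N-a-\psi'(a)\in B'$ for all $a$, where $B'\subset\Z_5^*$ has two elements. For nonempty $X\subset\Z_5^*$, the set $N-X-B'$ has at least $|X|+1$ elements, and so at least $|X|$ nonzero ones. Hall's marriage theorem gives $\psi'$.
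\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ap}]
(1) Work modulo $3q$. In both reduced classes above $b_3$, the set $A_3$ has lower density at least $2\delta_3-1>\rho$. Let $\psi$ be the permutation of $\Z_3^*$ defined above. For one of the two values $r\in\Z_3^*$,
\[ d_N(A_1;(b_1,r),3q)+d_N(A_2;(b_2,\psi(r)),3q)\geq\delta_1+\delta_2-o(1)\geq1+\rho-o(1). \]
Proposition \ref{prop:pair} applies.

(2) Choose $\sigma>0$ so that $(\delta_i-2\sigma)_i\in G_5$. Suppose that $N\notin A_1+A_2+A_3$, and take $g_i,m,L$ as in the proof of Proposition \ref{prop:pair}. Let $f_i(a)$ be the average of $g_i$ over the class $(b_i,a)$ within $[1,2N/3]$. By property (1), Corollary \ref{cor:five} applies to the functions $(f_i-\sigma)_+$. It gives $a_1+a_2+a_3\equiv N\pmod m$ with $f_i(a_i)>\sigma$ and $\sum f_i(a_i)>3/2+3\sigma$.

Number the members of the class $(b_i,a_i)$ in $[1,2N/3]$ by integers $0\leq y_i\leq2L/3$. The equation $x_1+x_2+x_3=N$ becomes $y_1+y_2+y_3=n$ for some $n\in[L-3,L]$. Choose a prime $P>L+3$ with $P=(1+o(1))L$. Then this equation is equivalent to the corresponding congruence modulo $P$. As functions of $y_i\in\Z_P$, extended by zero, the $g_i$ have averages $\frac23f_i(a_i)+o(1)$. Lemma \ref{lem:cyclic}, with $D=\lceil2/\sigma\rceil$ and $\epsilon=\sigma/2$, shows that the weighted number of solutions is $\gg_\sigma L^2$. This contradicts property (2).
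\end{proof}

\subsection{Deduction of Theorem \ref{thm:third}}

We may assume that $\epsilon<1$. Put $\sigma=\epsilon^2/200$, and let $\eta\leq1$ be given by Lemma \ref{lem:interval} for the parameters $p$ and $\sigma$. Choose $\tau>0$ and a power $R$ of $(p-1)!$ so that $\tau$ and $1/R$ are sufficiently small compared with $\sigma^2\eta$. Put $J=\lceil3/\tau^4\rceil$ and $Q=R^J$.

Suppose that a large odd $N\equiv r_1+r_2+r_3\pmod3$ is not in $A_1+A_2+A_3$. Apply Proposition \ref{prop:trans} with $\kappa$ small in terms of all these parameters, and with $v>p$. Put $m=\prod_{p<\ell\leq v}\ell$.

\medskip
\textbf{Step 1: a partition into cells.} Let $U$ be the set of positive integers up to $N$ that are coprime to $W/p$. For $j\geq1$, a \emph{cell of level $j$} is the intersection of an interval $(tN/R^j,(t+1)N/R^j]$, $0\leq t<R^j$, with a reduced class modulo $R^jm$. The cells of successive levels form nested partitions of $U$. Let $E_j$ denote averaging over the cells of level $j$, and give $U$ the uniform probability measure. By orthogonality,
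\[ \sum_{j=1}^J\sum_{i=1}^3\|E_{j+1}g_i-E_jg_i\|_2^2\leq3. \]
So we can fix $j\leq J$ with $\|E_{j+1}g_i-E_jg_i\|_1\leq\tau^2$ for each $i$. Put $K=R^j$ and $L=\lfloor N/(K^2m)\rfloor$. A cell of level $j$ is a progression with $L$ or $L+1$ terms. We label it $(t,b,a)$, where $0\leq t<K$, $b\in\Z_K^*$ and $a\in\Z_m^*$.

Call such a cell \emph{bad} for $i$ if the average of $|E_{j+1}g_i-E_jg_i|$ on it exceeds $\tau$, and \emph{good} otherwise. The proportion of bad cells is at most $2\tau$. Number the terms of a good cell consecutively. Its subcells of level $j+1$ are then the intersections of $R$ nearly equal intervals with the classes modulo $R$. Every positive integer less than $p$ divides $R$. Hence a progression in the cell with difference less than $p$ is a union of subcells, apart from $O(L/R)$ terms. If it has at least $\eta L$ terms, the average of $g_i$ on it therefore differs from the value of $E_jg_i$ on the cell by
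\begin{equation}\label{eq:regular}
O((\tau+1/R)/\eta)\leq\sigma.
\end{equation}
Define
\[ f_i(t,b,a)=\frac p{p-1}\,(E_jg_i-2\sigma)_+ \]
on cells that are good for $i$, and $f_i(t,b,a)=0$ on the others. Since $g_i$ vanishes on multiples of $p$, we have $0\leq f_i\leq1$.

\medskip
\textbf{Step 2: the classes modulo $K$.} For $b\in\Z_K^*$ with $b\equiv r_i\pmod3$, let $\beta_i(b)$ be the proportion of the cells $(t,b,a)$ that are bad for $i$. The average of $\beta_i$ is at most $4\tau$. Put
\[ \Delta_i(b)=d_N(A_i;b,K)\quad(i=1,2),\qquad\Delta_3(b)=\ld(A_3;b,K). \]
Since $K\mid Q$, we have $\ld(A_i;b,K)\geq\rho+\epsilon$, and the average of $\Delta_3$ is at least $\alpha$. So the averages of the three functions $\Delta_i-3\beta_i/\sigma$ add up to at least $1+2\rho+\epsilon-\sigma$.

There are classes $b_i$ as above, with $b_1+b_2+b_3\equiv N\pmod K$, at which the values of these functions have at least this sum. To see this, write $K=K_0K_1$, where $K_0$ is composed of the primes $2,3$ and $(K_1,6)=1$. Modulo $K_0$, each $b_i$ ranges over a coset of the multiples of $6$, so it is enough to average over all solutions. Modulo $K_1$ we use \cite[Theorem 1.2]{lipan}. It states that, for three real functions on $\Z_{K_1}^*$, every residue has a representation as a sum of three units at which the sum of the values is at least the sum of the averages. As $\Delta_i\leq1+o(1)$, the chosen classes satisfy
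\begin{equation}\label{eq:classes}
\sum_i\Delta_i(b_i)\geq1+2\rho+\epsilon-\sigma,\qquad\sum_i\beta_i(b_i)\leq\sigma.
\end{equation}

\medskip
\textbf{Step 3: the intervals.} Let $F_i(t)$ be the average of $f_i(t,b_i,a)$ over $a\in\Z_m^*$, and let $F_i^*(t)$ be the corresponding average of $\frac p{p-1}E_jg_i$. We have $\phi(W)/W=\phi(Kmp)/(Kmp)$. Summing property (1) over the reduced classes modulo $Kmp$ above $b_i$ gives
\[ \sum_{t<T}F_i^*(t)=T\,d_{TN/K}(A_i;b_i,K)+O(\kappa K^2)\qquad(1\leq T\leq K). \]
On passing to $F_i$, the subtraction of $2\sigma$ costs at most $\frac52\sigma K$, and the bad cells cost at most $\frac54\sigma K$. Hence
\begin{equation}\label{eq:cumul}
\sum_{t<T}F_i(t)\geq T\,d_{TN/K}(A_i;b_i,K)-5\sigma K\geq T\,\ld(A_i;b_i,K)-6\sigma K.
\end{equation}

For $i=1,2$, let $T_i$ be the least $t$ with $F_i(t)>\rho$. By \eqref{eq:cumul}, it exists and $T_i\leq6\sigma K/\epsilon$. Put $\gamma'=\Delta_3(b_3)-\epsilon/2>\rho$, and let $T_3$ minimize $\sum_{t<T}(F_3(t)-\gamma')$ over $0\leq T\leq K$. The minimum is at most $0$, so $T_3\leq12\sigma K/\epsilon$ by \eqref{eq:cumul}. Moreover $F_3$ has average at least $\gamma'$ on every interval starting at $T_3$. Set
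\[ K'=K-T_1-T_2-T_3,\qquad u_i(t)=\frac{(F_i(T_i+t)-\rho)_+}{1-\rho}\quad(0\leq t<K'),\qquad\gamma=\frac{\gamma'-\rho}{1-\rho}. \]
Then $K'\geq(1-24\sigma/\epsilon)K>0$. By \eqref{eq:cumul} with $T=K$ and by \eqref{eq:classes}, the sum of $\gamma$ and the averages of $u_1$ and $u_2$ is at least
\[ 1+\frac{\epsilon/2-11\sigma-48\sigma/\epsilon}{1-\rho}>1. \]
Apply Lemma \ref{lem:bes} and shift back by the $T_i$. We obtain $t_1,t_2,t_3$ with sum $K-1$ or $K-2$ such that $F_i(t_i)>\rho$ and $\sum F_i(t_i)>1+2\rho$. In particular $(F_i(t_i))_i\in G_p$.

\medskip
\textbf{Step 4: counting solutions.} Proposition \ref{prop:local} gives $a_1+a_2+a_3\equiv N\pmod m$ for which the values $f_i(t_i,b_i,a_i)$ form a point of $G_p$. These values are positive, so the $i$th cell is good for $i$. Let $\alpha_i$ be the value of $E_jg_i-\sigma$ on that cell. Then
\[ \alpha_i\geq\sigma,\qquad\alpha_1+\alpha_2+\alpha_3\geq\frac{p-1}p\cdot\frac{p+1}{p-1}+3\sigma=1+\frac1p+3\sigma. \]
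Number the terms of the $i$th cell by $y_i=0,1,\ldots$. The equation $x_1+x_2+x_3=N$ becomes $y_1+y_2+y_3=n$, where $n$ is an integer equal to $L+O(1)$ or $2L+O(1)$. By \eqref{eq:regular}, Lemma \ref{lem:interval} applies to the first $L$ terms of the three cells. So the weighted number of solutions is at least $\eta L^2$, where $L\geq N/(2Q^2W)$. Each cell meets at most $p$ classes modulo $W$, so property (2) bounds the same number by $p^3\kappa(N/W)^2$. This is a contradiction for small $\kappa$, and Theorem \ref{thm:third} follows. \qed

\subsection{Proof of Proposition \ref{prop:example}}

We iterate the example following Theorem \ref{thm:main}. The sets $D_j$ below, and the deletion of primes by a sieve bound, were used for binary problems in \cite[Section 4]{lipan}.

Assume that $\epsilon<1$. Choose pairwise coprime squarefree integers $m_1,m_2,\ldots$, coprime to $30$, with $\prod_{\ell\mid m_j}(1-\frac1{\ell-1})<2^{-j}\epsilon$. Let $C_0$ be the set of integers congruent to $1$ modulo $3$ or modulo $5$. For $j\geq1$ put
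\[ C_j=\{x:x\equiv1\ (\mathrm{mod}\ m_j)\},\qquad D_j=\{x:(x-1,m_j)>1\}. \]
Let $M_k=15m_1\cdots m_k$, and let $B_k$ be the set of integers coprime to $M_k$ in
\[ \bigcup_{j=0}^k\,(C_j\cap D_{j+1}\cap\cdots\cap D_k). \]

No three elements of $B_k$ add up to $2$ modulo $M_k$. If all three come from the term $j=0$, such a sum would force two of them to be $2$ modulo $3$, hence $1$ modulo $5$, and then $5$ would divide the third. Otherwise let $j\geq1$ be the largest index that occurs. One element lies in $C_j$ and another in $D_j$, so the third would have a prime factor in common with $m_j$.

The primes in $B_k$ have relative density at least $\frac58(1-\epsilon)$. Given $q$, choose $j\geq1$ with $(m_i,q)=1$ for all $i\geq j$. Then for every $k\geq j$, the primes in $B_k$ have relative density at least $(1-\epsilon)/\phi(m_j)$ in each reduced class modulo $q$.

Choose odd positive integers $N_k\equiv2\pmod{M_k}$, $k\geq0$, increasing so fast that $N_{k-1}\leq\log\log N_k$, and that the prime number theorem for the reduced classes modulo $k!M_k$ holds with relative error at most $1/k$ beyond $N_{k-1}$. Let $A$ consist, for each $k\geq1$, of the primes of $B_k$ in $(N_{k-1},N_k]$, except those $x\geq N_k/3$ for which $N_k-x-x'$ is prime for some prime $x'\leq N_{k-1}$.

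An integer $n$ has $O(n\log\log n/\log^2n)$ representations as a sum of two primes (see \cite[Chapter 7]{nathanson}). So the exceptions at stage $k$ number $o(N_k/\log N_k)$. They are all at least $N_k/3$, so they do not affect any lower density. For $N_{k-1}<X\leq N_k$, the set $A\cap[1,X]$ thus agrees, apart from $o(X/\log X)$ elements, with the primes of $B_{k-1}$ up to $N_{k-1}$ followed by those of $B_k$ up to $X$. Hence $A$ inherits the density bounds above.

Finally, suppose that $N_k$ is a sum of three elements of $A$. They cannot all lie in $B_k$, so one of them is at most $N_{k-1}$. The largest is then one of the excluded primes, a contradiction. \qed

\medskip
Two questions are left open. We do not know the weakest local lower bound under which the threshold $p/(2p-2)$ of Theorem \ref{thm:main} remains valid for $p\geq7$, although Proposition \ref{prop:example} shows that positivity alone is not enough. We also do not know whether the average $\alpha$ in Theorem \ref{thm:third} can be replaced by $\ld(A_3;r_3,3)$. The two are equal whenever $A_3$ has a relative density in each reduced class modulo $Q$.

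\begin{thebibliography}{99}

\bibitem{alsetri} A. Alsetri, \emph{Density ternary Goldbach for primes in a fixed residue class}, arXiv:2505.09648.

\bibitem{bes} A. S. Besicovitch, \emph{On the density of the sum of two sequences of integers}, J. London Math. Soc. \textbf{10} (1935), 246--248.

\bibitem{egm} S. Eberhard, B. Green and F. Manners, \emph{Sets of integers with no large sum-free subset}, Ann. of Math. (2) \textbf{180} (2014), 621--652.

\bibitem{green} B. Green, \emph{Roth's theorem in the primes}, Ann. of Math. (2) \textbf{161} (2005), 1609--1636.

\bibitem{green-reg} B. Green, \emph{A Szemer\'edi-type regularity lemma in abelian groups, with applications}, Geom. Funct. Anal. \textbf{15} (2005), 340--376.

\bibitem{gt} B. Green and T. Tao, \emph{Restriction theory of the Selberg sieve, with applications}, J. Th\'eor. Nombres Bordeaux \textbf{18} (2006), 147--182.

\bibitem{hm} A. J. W. Hilton and E. C. Milner, \emph{Some intersection theorems for systems of finite sets}, Quart. J. Math. Oxford (2) \textbf{18} (1967), 369--384.

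\bibitem{lipan} H. Li and H. Pan, \emph{A density version of Vinogradov's three primes theorem}, Forum Math. \textbf{22} (2010), 699--714; arXiv:math/0701240.

\bibitem{mms} K. Matom\"aki, J. Maynard and X. Shao, \emph{Vinogradov's theorem with almost equal summands}, Proc. London Math. Soc. (3) \textbf{115} (2017), 323--347.

\bibitem{nathanson} M. B. Nathanson, \emph{Additive Number Theory: The Classical Bases}, Springer, 1996.

\bibitem{shao} X. Shao, \emph{A density version of the Vinogradov three primes theorem}, Duke Math. J. \textbf{163} (2014), 489--512; arXiv:1206.6139.

\bibitem{shao2} X. Shao, \emph{An $L$-function-free proof of Vinogradov's three primes theorem}, Forum Math. Sigma \textbf{2} (2014), e27.

\bibitem{shen} Q. Shen, \emph{The ternary Goldbach problem with primes in positive density sets}, J. Number Theory \textbf{168} (2016), 334--345.

\bibitem{tao-vu} T. Tao and V. Vu, \emph{Additive Combinatorics}, Cambridge University Press, 2006.

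\bibitem{vin} I. M. Vinogradov, \emph{Representation of an odd number as the sum of three primes}, Dokl. Akad. Nauk SSSR \textbf{15} (1937), 291--294.

\bibitem{zhao} G. Zhao, \emph{On sums of dense subsets of squares and prime squares}, arXiv:2612.22497.

\end{thebibliography}

\end{document}
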